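\documentclass[prd,amsmath,amssymb]{revtex4}
\usepackage{mathrsfs,bm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\Nb}{{\boldsymbol{N}}}
\newcommand{\xb}{{\boldsymbol{x}}}
\newcommand{\yb}{{\boldsymbol{y}}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\PP}{{\mathscr P}}
\newcommand{\GG}{{\mathscr G}}
\newcommand{\Rs}{{\mathscr R}}
\newcommand{\ip}[2]{{\langle #1\mid #2\rangle}}
\newcommand{\Copt}{C^{\rm opt}}
\newcommand{\Cstat}{C^{\rm stat}}
\newcommand{\cstat}{c^{\rm stat}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Quantum Energy Inequalities in locally Minkowskian spacetimes: The optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fewster and Pfenning showed that the energy density of a free scalar field cannot stay below $-C_4/\tau_0^4$ for a proper time $\tau_0$ along an inertial curve in a Minkowskian region of a four-dimensional spacetime, where $C_4=3.169858\ldots$. We prove that the optimal constant, over all Hadamard states, is $1.8986\ldots$. In every dimension $d\ge3$ we give an exact variational formula for the optimal constant, and explicit upper and lower bounds whose ratio tends to one as $d\to\infty$. For stationary states the optimal constant is an integral of Bessel functions. In contrast to the massless field in two dimensions, nonstationary states can always sustain a strictly lower energy density than stationary ones, although for $d=4$ the two constants differ by less than three parts in $10^5$. We also improve the known bounds for the null-contracted stress-energy tensor and for accelerated trajectories.
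\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

It has been known for sixty years that the energy density of a quantum field can have negative expectation values~\cite{EGJ}. Quantum energy inequalities (QEIs), which go back to Ford~\cite{Ford78}, limit how negative these values can be and how long they can last. For free fields, QEIs are available in great generality~\cite{FR97,FE98,F00}. Beyond two dimensions, however, the standard bounds are not sharp, and it has not been clear how much of the negative energy that they allow can actually occur. In this paper we study this question for the bound on magnitude and duration obtained by Fewster and Pfenning~\cite{FP06}.

The setting is that of the minimally coupled Klein--Gordon field of mass $m\ge0$ on a globally hyperbolic spacetime $\Nb$ of dimension $d$. By a \emph{Minkowskian region} we mean a causally convex, globally hyperbolic open subset of $\Nb$ which is isometric to a subset of Minkowski space of the same kind, by a map preserving orientation and time-orientation. Let $\gamma$ be a timelike geodesic segment in such a region, with velocity $u^a$ and proper duration $\tau_0$. Proposition~III.1 of~\cite{FP06} states that every Hadamard state $\omega$ on $\Nb$ obeys
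\begin{equation}
\sup_\gamma\langle T_{ab}u^au^b\rangle_\omega\ge-\frac{C_d}{\tau_0^d}\,,
\label{eq:FP}
\end{equation}
where $C_d$ depends only on $d$, and $C_4=3.169858\ldots$. We write $\Copt_d$ for the least constant with which Eq.~\eqref{eq:FP} holds for all $m$, $\Nb$, $\gamma$ and $\omega$.

An important special case is the following. The spacetime is stationary and contains a flat tube $\RR\times B$, on which the Killing field is $\partial/\partial t$ and where $B$ is a Euclidean ball of diameter $\tau_0$; the curve $\gamma$ is at rest at the centre of $B$; and $\omega$ is stationary. Here Eq.~\eqref{eq:FP} is an \emph{a priori} bound on Casimir energy densities. We write $\Cstat_d$ for the least constant valid in this case.

In four dimensions our results are as follows.

\medskip
{\noindent\em Result 1:} The optimal constant in Eq.~\eqref{eq:FP} obeys
\begin{equation}
1.89860<\Copt_4<1.89865\,.
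\label{eq:result1}
\end{equation}
It is approached by Hadamard states of the massless field on Minkowski space itself, in which only finitely many modes are excited.

\medskip
{\noindent\em Result 2:} The optimal constant for stationary states is
\begin{equation}
\Cstat_4=\frac{8}{\pi^2}\int_0^\infty\frac{p^3(p+1)\,dp}{(p-1)e^{2p}+p+1}=1.898604\ldots\,.
\label{eq:result2}
\end{equation}
Nonetheless, $\Copt_4$ is \emph{strictly} greater than $\Cstat_4$.

\medskip
{\noindent\em Result 3:} If $m=0$ and $\gamma$ has constant linear proper acceleration $\alpha$, instead of being geodesic, then
\begin{equation}
\sup_\gamma\langle T_{ab}u^au^b\rangle_\omega\ge-\frac{1.89865}{\tau_0^4}-\frac{0.1185\,\alpha^2}{\tau_0^2}-\frac{11\alpha^4}{480\pi^2}
\end{equation}
for every Hadamard state $\omega$.

\medskip
For general $d\ge3$ we obtain an exact variational formula for $\Copt_d$ (Theorem~\ref{thm:dual}), and show that it exceeds $\Cstat_d$ by a factor strictly between $1$ and $\sqrt{(d+2)/(d+1)}$ (Theorem~\ref{thm:alld}). The strict inequality rules out the obvious candidate for a closed formula. Indeed, for the massless field in two dimensions the optimal constant is $\pi/6$, and it is attained by a stationary state, the ground state on a cylinder~\cite{FP06}. Together with the numerical agreement between Eqs.~\eqref{eq:result1} and~\eqref{eq:result2}, this would suggest that $\Copt_d=\Cstat_d$, which is false for every $d\ge3$. We have not found a closed formula for $\Copt_d$.

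Let us place these results among the existing ones. The bound~\eqref{eq:FP} was derived by combining local covariance~\cite{BFV} with the QEI of Fewster and Eveson~\cite{FE98}, which for $d=4$ implies
\begin{equation}
\int_\gamma\langle T_{ab}u^au^b\rangle_\omega\,g(\tau)^2\,d\tau\ge-\frac{1}{16\pi^2}\int g''(\tau)^2\,d\tau\,,
\label{eq:FE}
\end{equation}
and then optimising over $g$ by the eigenvalue method of Fewster and Teo~\cite{FT00}. It has since been developed in two directions. Eveson and Fewster~\cite{EF07} obtained bounds which decay exponentially for $m\tau_0\gg1$. Fewster and Thompson~\cite{FTh23} and Fewster and Lomax Ford~\cite{FL26} treated all stationary worldlines. Neither development changes the constant for the massless field on an inertial curve, and the value $500.56/(16\pi^2)\approx3.17$ still appears in~\cite{FL26}. On the other side, the most negative four-dimensional inertial example in~\cite{FP06} is the ground state on a cubic torus, which corresponds to a constant of $0.838$. The gap between known Casimir energy densities and the bound is raised as a question in Fewster's lectures~\cite{F12}. Sharp QEIs are known for conformal fields in two dimensions~\cite{Flan97,FH05}. In four dimensions there are numerical studies for particular sampling functions, based on moments~\cite{FFR12} or on Bogoliubov diagonalisation~\cite{SFF18}.

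Our method starts from the proof of Eq.~\eqref{eq:FE} given in~\cite{F00}, which splits the identity operator on the worldline into its positive and negative frequency parts. We allow instead any splitting $1=P+\overline P$ with $P\ge0$, and prove that this larger family of QEIs loses nothing. Upper bounds on $\Copt_d$ then follow from good choices of $P$, and lower bounds from kernels on an interval which obey one positivity condition. Our choices of $P$ come from reparametrising the worldline, an idea due to Flanagan in two dimensions~\cite{Flan97}.

Sec.~\ref{sec:duality} establishes the variational formula. Sec.~\ref{sec:general} contains the results valid in all dimensions $d\ge3$, and Sec.~\ref{sec:four} the sharper calculations for $d=4$. Two appendices follow the summary. The first constructs static spacetimes which approach the stationary bound, and the second records the arithmetic behind Eq.~\eqref{eq:result1}.

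\section{Quantum energy inequalities and duality}\label{sec:duality}

\subsection{Reduction to the worldline}\label{sec:reduction}

From now on $d\ge3$. We choose units in which $\tau_0=2$ and parametrise $\gamma$ by proper time $t\in I=(-1,1)$. Fourier transforms are $\widehat h(u)=\int e^{iut}h(t)\,dt$, and $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ refer to $L^2(I)$, the inner product being linear in its second slot. We set
\begin{equation}
\nu=\frac{d-1}{2}\,,\qquad \kappa_d=\frac{A_{d-2}}{2(2\pi)^{d-1}}\,,
\end{equation}
where $A_{d-2}=2\pi^\nu/\Gamma(\nu)$ is the area of the unit $(d-2)$-sphere. Thus $\kappa_4=1/(4\pi^2)$. As in~\cite{FP06}, the stress-energy tensor is renormalised in a locally covariant way so as to vanish in the Minkowski vacuum.

By causal convexity, a Minkowskian region containing $\gamma$ contains the double cone $|t|+|\xb|<1$, where we use inertial coordinates in which $\gamma(t)=(t,\boldsymbol 0)$. A Hadamard state on $\Nb$ restricts to a Hadamard state on this double cone, with the same stress-energy tensor (see Appendix~A of~\cite{FP06}). There, its two-point function $w_\omega$ differs from the two-point function $w_0$ of the Minkowski vacuum by a smooth, real, symmetric function. The kernel
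\begin{equation}
S(t,s)=\frac{1}{2\kappa_d}\left(\partial_t\partial_s+\nabla_\xb\cdot\nabla_\yb+m^2\right)(w_\omega-w_0)(t,\xb;s,\yb)\Big|_{\xb=\yb=\boldsymbol 0}
\label{eq:Sdef}
\end{equation}
is therefore smooth, real and symmetric on $I\times I$, and the energy density at $\gamma(t)$ is $\kappa_dS(t,t)$.

Write $S[h]=\iint\overline{h(t)}S(t,s)h(s)\,dt\,ds$. The part of Eq.~\eqref{eq:Sdef} which comes from $w_\omega$ is a distribution of positive type~\cite{F00}. Evaluating the part which comes from $w_0$, we obtain
\begin{equation}
S[h]+\int_m^\infty u^2(u^2-m^2)^{(d-3)/2}|\widehat h(u)|^2\,du\ge0
\label{eq:massive}
\end{equation}
for $h\in C_0^\infty(I)$. Because $d\ge3$, the weight in this integral is at most $u^{d-1}$. So, whatever the mass, $S$ has the following property.

\begin{Def}
A smooth, real, symmetric kernel $S$ on $I\times I$ is \emph{admissible} if
\begin{equation}
S[h]+\int_0^\infty u^{2\nu}|\widehat h(u)|^2\,du\ge0
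\label{eq:adm}
\end{equation}
for all complex-valued $h\in C_0^\infty(I)$.
\end{Def}

\subsection{A family of QEIs}\label{sec:family}

For an operator $P$ on $L^2(I)$, define $\overline P$ by $\overline Ph=\overline{P\overline h}$. Let $\PP$ be the set of bounded operators with
\begin{equation}
P\ge0\,,\qquad P+\overline P=1\,,
\end{equation}
and let $\GG$ be the set of real continuous functions on $[-1,1]$ other than zero. For $g\in\GG$ and $P\in\PP$, put $g_u(t)=g(t)e^{-iut}$ and
\begin{equation}
\QQ(g,P)=2\int_0^\infty u^{2\nu}\ip{g_u}{Pg_u}\,du\in[0,\infty]\,.
\end{equation}

Suppose that $S$ is admissible and $0<a<1$. The kernel $S_a(t,s)=a^dS(at,as)$ is smooth for $|t|,|s|<1/a$, and a change of variables shows that it obeys Eq.~\eqref{eq:adm} for $h\in C_0^\infty(-1/a,1/a)$. Convolution with a smooth probability density does not increase $|\widehat h|$, so $S_a$ obeys Eq.~\eqref{eq:adm} for all $h\in L^2(I)$ as well.

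The operator $L$ with kernel $g(t)S_a(t,s)g(s)$ is self-adjoint and of trace class, and $\overline L=L$. Hence $\Tr PL=\Tr\overline PL=\frac12\Tr L$. Let $h_n$ be the images under $P^{1/2}$ of the elements of an orthonormal basis. Since $\widehat{gh_n}(u)=\ip{g_u}{h_n}$, we find
\begin{equation}
\int_Ig(t)^2S_a(t,t)\,dt=2\Tr PL=2\sum_nS_a[gh_n]\ge-2\int_0^\infty u^{2\nu}\sum_n|\ip{g_u}{h_n}|^2\,du=-\QQ(g,P)\,.
\label{eq:QEI}
\end{equation}
If $g$ has compact support in $I$, the rescaling is unnecessary and Eq.~\eqref{eq:QEI} holds with $a=1$. In any case, its left-hand side is at most $a^d\|g\|^2\sup_IS(t,t)$. Letting $a\to1$, we have proved the following.

\begin{Prop}\label{prop:weak}
Every admissible kernel obeys $\sup_IS(t,t)\ge-c_d$, where
\begin{equation}
c_d=\inf_{g\in\GG,\;P\in\PP}\frac{\QQ(g,P)}{\|g\|^2}\,.
\label{eq:cd}
\end{equation}
\end{Prop}

\subsection{Sharpness}\label{sec:sharp}

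We now construct states of the massless field on Minkowski space which approach this bound. Consider the field on the line given by
\begin{equation}
X(t)=\int_0^\infty u^\nu\left(a(u)e^{-iut}+a(u)^*e^{iut}\right)du\,,\qquad[a(u),a(u')^*]=\delta(u-u')\,,
\end{equation}
in the Fock space over $L^2(0,\infty)$. Call a state of $X$ \emph{elementary} if it is a finite mixture of centred Gaussian vectors, each of which excites only finitely many modes, with wavefunctions of bounded support. Let $\Rs$ be the set of functions $\varrho(t)=\langle{:}X(t)^2{:}\rangle$ arising from elementary states. It is a convex set of smooth functions on $\RR$. The unitary actions of translations and dilations preserve the elementary states, so $\Rs$ is invariant under translations and under the maps $\varrho(t)\mapsto\lambda^{-d}\varrho(t/\lambda)$, $\lambda>0$.

The constant function and the $d-1$ coordinate functions are mutually orthogonal on the unit sphere in momentum space. The mode expansion of the massless field $\Phi$ therefore gives
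\begin{equation}
\partial_t\Phi(t,\boldsymbol 0)=\sqrt{\kappa_d}\,X_0(t)\,,\qquad\partial_i\Phi(t,\boldsymbol 0)=\sqrt{\frac{\kappa_d}{d-1}}\,X_i(t)\,,
\label{eq:copies}
\end{equation}
where $X_0,\ldots,X_{d-1}$ are copies of $X$ acting on different tensor factors of the Fock space. Put all these copies in the same elementary state, and the remaining modes in their vacuum. The resulting state is Hadamard, because its two-point function differs from $w_0$ by a finite sum of products of smooth solutions. Its energy density on $\gamma$ is $\kappa_d\varrho(t)$. It is thus enough to study $\Rs$.

We first show that for each $g\in\GG$ there is a $P\in\PP$ with
\begin{equation}
\inf_{\varrho\in\Rs}\int_Ig^2\varrho\,dt\le-\QQ(g,P)\,.
\label{eq:fixedg}
\end{equation}
Let $e_1,e_2,\ldots$ be an orthonormal basis of $L^2(0,\infty)$ made up of bases of the subspaces $L^2(k,k+1)$, $k=0,1,\ldots$. Write $a(u)=\sum_je_j(u)a_j$ and
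\begin{equation}
v_j=\int_0^\infty u^\nu e_j(u)\,g_u\,du\,.
\label{eq:vj}
\end{equation}
Parseval's identity on each interval $(k,k+1)$ gives
\begin{equation}
\QQ(g,P)=2\sum_j\ip{v_j}{Pv_j}
\label{eq:Qsum}
\end{equation}
for all $P\in\PP$. Let $W_n$ be the operator with kernel $\sum_{j\le n}v_j(t)\overline{v_j(s)}$, and set $Y(t)=\sum_{j\le n}(v_j(t)a_j+\overline{v_j(t)}a_j^*)$. If only the first $n$ modes are excited, then
\begin{equation}
\int_Ig^2\varrho\,dt=\Big\langle\int_IY(t)^2\,dt\Big\rangle-\Tr W_n\,.
\label{eq:finite}
\end{equation}

This is minimised by the usual normal form for quadratic Hamiltonians (see, e.g.,~\cite{Der17}). The commutator $[Y(t),Y(s)]$ is the kernel of the self-adjoint operator $E=W_n-\overline{W_n}$. As $iE$ is real and antisymmetric, the nonzero eigenvalues of $E$ occur in pairs $\pm\lambda_k$, with $\lambda_k>0$. In the real span of the real and imaginary parts of $v_1,\ldots,v_n$, choose an orthonormal basis which brings $iE$ to canonical form. Expanding $Y$ in this basis gives
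\begin{equation}
\int_IY(t)^2\,dt=\sum_k\lambda_k({\sf q}_k^2+{\sf p}_k^2)+\sum_l{\sf z}_l^2\,.
\end{equation}
Here the $({\sf q}_k,{\sf p}_k)$ are canonical pairs, and the ${\sf z}_l$ commute with them and with one another. These operators are linearly independent, so they form part of a system of canonical coordinates for the $n$ modes. Take the oscillator ground state for each pair, and squeeze in each ${\sf z}_l$. We obtain Gaussian vectors for which Eq.~\eqref{eq:finite} is arbitrarily close to $-\QQ_n$, where
\begin{equation}
\QQ_n=\Tr W_n-\tfrac12\Tr|E|\,.
\end{equation}

Since $\overline E=-E$, the operator $P_n=\frac12(1-\sgn E)$, with $\sgn0=0$, belongs to $\PP$. For the same reason $\Tr(W_n\sgn E)=-\Tr(\overline{W_n}\sgn E)=\frac12\Tr|E|$, and so $\QQ_n=2\Tr P_nW_n$. Now $\PP$ is compact in the weak operator topology, so the $P_n$ have a limit point $P\in\PP$. For $k\le n$ we have $2\Tr P_nW_k\le\QQ_n$, and hence $2\Tr PW_k\le\sup_n\QQ_n$ for every $k$. By Eq.~\eqref{eq:Qsum}, $\QQ(g,P)\le\sup_n\QQ_n$, which proves Eq.~\eqref{eq:fixedg}.

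It remains to pass from averages to pointwise bounds. Suppose that $c$ is a real number for which $\Rs$, restricted to $[-1,1]$, does not meet the open convex set $\{f\in C[-1,1]:f<-c\}$. By the Hahn--Banach theorem, a nonzero measure $\mu$ on $[-1,1]$ separates the two sets. As $\mu$ is bounded above on the second set, it is positive, and we normalise it to have unit mass. Then
\begin{equation}
\int\varrho\,d\mu\ge-c\qquad\text{for all }\varrho\in\Rs\,.
\end{equation}
By translation invariance of $\Rs$, this remains true if $\mu$ is convolved with a smooth probability density. Given $\lambda>1$, we may therefore replace $d\mu$ by $f(t)\,dt$, where $f$ is a smooth probability density supported in $[-\lambda,\lambda]$. Then $g(t)=\sqrt{\lambda f(\lambda t)}$ lies in $\GG$ and has unit norm, and dilation invariance gives $\int_Ig^2\varrho\,dt\ge-\lambda^dc$ for all $\varrho\in\Rs$. By Eq.~\eqref{eq:fixedg}, $c_d\le\lambda^dc$, and letting $\lambda\to1$ we find $c_d\le c$.

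So for each $c<c_d$ there is a $\varrho\in\Rs$ with $\varrho<-c$ throughout $[-1,1]$. Combining this with Prop.~\ref{prop:weak} and restoring $\tau_0$, we arrive at the following result.

\begin{Thm}\label{thm:dual}
For every $d\ge3$ we have $\Copt_d=2^d\kappa_dc_d$, where
\begin{equation}
c_d=\inf_{g\in\GG,\;P\in\PP}\frac{\QQ(g,P)}{\|g\|^2}=-\inf_{S\ \text{\rm admissible}}\ \sup_{t\in I}S(t,t)\,.
\end{equation}
For each $C<\Copt_d$ there is a Hadamard state of the massless field on Minkowski space, with finitely many modes excited, whose energy density is less than $-C/\tau_0^d$ throughout a closed inertial segment of duration $\tau_0$.
\end{Thm}

{\noindent\bf Remark:} Let $k^a$ be a covariantly constant null vector on $\gamma$ with $u^ak_a=1$. The point-split form of $T_{ab}k^ak^b=(k^a\nabla_a\Phi)^2$ obeys Eq.~\eqref{eq:massive} with the factor $u^2$ replaced by $u^2+(u^2-m^2)/(d-1)$. It is therefore $\kappa_dd/(d-1)$ times an admissible kernel. In the states just constructed, Eq.~\eqref{eq:copies} gives $\langle T_{ab}k^ak^b\rangle=\kappa_d\varrho\,d/(d-1)$. Hence the optimal constant in the null-contracted version of Eq.~\eqref{eq:FP} is exactly $\Copt_d\,d/(d-1)$.

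\section{Applications: General dimensions}\label{sec:general}

By Theorem~\ref{thm:dual}, each admissible kernel gives a lower bound on $c_d$, and each pair $(g,P)$ gives an upper bound. We begin with kernels which depend only on $t-s$.

\subsection{Stationary states}\label{sec:stationary}

Let $j_1<j_2<\cdots$ be the positive zeros of the Bessel function $J_\nu$, and put $b_k=2j_k^{2\nu-1}/J_\nu'(j_k)^2>0$. If $H$ is the Fourier transform of a function in $C_0^\infty(-2,2)$, then
\begin{equation}
\int_0^\infty u^{2\nu}H(u)\,du=\sum_kb_kH(j_k)+\frac1\pi\int_0^\infty p^{2\nu}\frac{K_\nu(p)}{I_\nu(p)}\left[H(ip)+H(-ip)\right]dp\,.
\label{eq:AP}
\end{equation}
This is a case of the generalised Abel--Plana formula~\cite{Sah07}, which is used to compute Casimir energy densities inside a sphere~\cite{Sah01}. To derive it, move the contour on the left just above the $j_k$, insert $1=(H^{(1)}_\nu+H^{(2)}_\nu)/(2J_\nu)$, and rotate the two Hankel function terms onto the positive and negative imaginary axes respectively. The second rotation crosses poles at the $j_k$, whose residues follow from the Wronskian relation $Y_\nu(j_k)J_\nu'(j_k)=-2/(\pi j_k)$. On large arcs passing midway between zeros, the relevant quotient is $O(e^{-2|{\rm Im}\,u|})$, so these arcs do not contribute.

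Now define the smooth kernel
\begin{equation}
S_*(t,s)=-\frac2\pi\int_0^\infty p^{2\nu}\frac{K_\nu(p)}{I_\nu(p)}\cosh p(t-s)\,dp
\end{equation}
on $I\times I$. Applying Eq.~\eqref{eq:AP} to $H(u)=\iint\overline{h(t)}h(s)e^{-iu(t-s)}\,dt\,ds$, we obtain
\begin{equation}
S_*[h]+\int_0^\infty u^{2\nu}|\widehat h(u)|^2\,du=\sum_kb_k|\widehat h(j_k)|^2\,.
\label{eq:modes}
\end{equation}
So $S_*$ is admissible. On the diagonal it takes the constant value $-\cstat_d$, where
\begin{equation}
\cstat_d=\frac2\pi\int_0^\infty p^{2\nu}\frac{K_\nu(p)}{I_\nu(p)}\,dp\,.
\label{eq:cstat}
\end{equation}

Next we show that no admissible kernel of the form $S(t-s)$ has a lower diagonal value. We use an entire approximation to a step function which interpolates at Bessel zeros, in the spirit of Holt and Vaaler~\cite{HV96}. The function $\JJ(z)=\Gamma(\nu+1)(2/z)^\nu J_\nu(z)$ is the Fourier transform of an even probability measure on $[-1,1]$. Hence $|\JJ(z)|\le e^{|{\rm Im}\,z|}$, and $\JJ(ip)\ge1$ for real $p$. Set
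\begin{equation}
\Theta(z)=\frac12-\frac z\pi\int_0^\infty\frac{1-\JJ(z)^2/\JJ(ip)^2}{z^2+p^2}\,dp\,.
\end{equation}
The integrand is entire in $z$. For $p>|z|+1$ its modulus is at most $2e^{2|z|}/(p-|z|)^2$. For $p\le|z|+1$, the maximum principle on the disc of radius $|z|+2$ bounds it by $e^{2|z|+4}$. Thus $\Theta$ is entire and of exponential type at most $2$. Clearly $\Theta(z)+\Theta(-z)=1$, and for $u>0$
\begin{equation}
\Theta(u)=\frac u\pi\int_0^\infty\frac{\JJ(u)^2}{\JJ(ip)^2}\,\frac{dp}{u^2+p^2}\in[0,\tfrac12]\,.
\end{equation}
It follows that $0\le\Theta\le1$ on $\RR$. Moreover, the identity $\int_0^\infty uJ_\nu(u)^2(u^2+p^2)^{-1}du=I_\nu(p)K_\nu(p)$ (Sec.~13.53 of~\cite{Watson}) yields
\begin{equation}
2\int_0^\infty u^{2\nu}\Theta(u)\,du=\cstat_d\,.
\end{equation}

An entire function of exponential type at most $2$ which is bounded and nonnegative on $\RR$ agrees there with $|\Psi|^2$, for some entire $\Psi$ of exponential type at most $1$ (Sec.~7.5 of~\cite{Boas}). Apply this to $\Theta$. Let $\chi\in C_0^\infty(I)$ be an even probability density, and put $\chi_\epsilon(t)=\epsilon^{-1}\chi(t/\epsilon)$. For $a,\epsilon>0$ with $a+\epsilon<1$, the Paley--Wiener theorem gives an $h\in C_0^\infty(I)$ with $\widehat h(u)=\Psi(au)\widehat{\chi_\epsilon}(u)$.

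If $S(t-s)$ is admissible, then $S$ is an even function, so $S[h]$ depends only on the even part of $|\widehat h|^2$. This even part is $\frac12|\widehat{\chi_\epsilon}|^2$. Therefore
\begin{equation}
S[\chi_\epsilon]=2S[h]\ge-2\int_0^\infty u^{2\nu}\Theta(au)\,du=-a^{-d}\cstat_d\,,
\end{equation}
and letting $\epsilon\to0$ and $a\to1$ gives $S(0)\ge-\cstat_d$. This applies to the kernel of any stationary state. In Appendix~\ref{app:static} we show that the bound is approached by ground states on smooth static spacetimes. We have thus established the following.

\begin{Prop}\label{prop:stat}
For every $d\ge3$ we have $\Cstat_d=2^d\kappa_d\cstat_d$, with $\cstat_d$ given by Eq.~\eqref{eq:cstat}.
\end{Prop}

\subsection{Nonstationary states}\label{sec:nonstationary}

We now lower the diagonal of $S_*$ on the whole interval at once, by squeezing the modes $\phi_k(t)=\sqrt{b_k}\,e^{-ij_kt}$ which appear in Eq.~\eqref{eq:modes}.

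The key fact is that the products $\phi_k\phi_l$ span a dense subspace of $C[-1,1]$. If they did not, a nonzero measure on $[-1,1]$ would have a Fourier transform vanishing at all the points $-(j_k+j_l)$. This transform has exponential type, so by Jensen's formula there could be only $O(R)$ distinct sums $j_k+j_l$ below $R$. However, McMahon's expansion (Sec.~15.53 of~\cite{Watson}) gives
\begin{equation}
j_k=\left(k+\frac\nu2-\frac14\right)\pi-\delta_k\,,\qquad\delta_k\sim\frac{4\nu^2-1}{8\pi k}\,,
\end{equation}
and $4\nu^2>1$. For any $M$ we can therefore choose $M$ indices $l$ for which the $\delta_l$ are distinct points of $(0,1)$. For each of them, the sequence $(j_k+j_l)_{k\ge1}$ has $R/\pi+O(1)$ terms below $R$. These $M$ sequences converge modulo $\pi$ to different limits, so any two have only finitely many terms in common. There are thus at least $MR/\pi-O(1)$ distinct sums below $R$. As $M$ is arbitrary, this is a contradiction. (For $d=2$ all the $\delta_k$ vanish, and the argument fails, as it must.)

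Accordingly, there is a complex symmetric matrix $(\Lambda_{kl})$, with finitely many nonzero entries, such that ${\rm Re}\sum_{k,l}\Lambda_{kl}\phi_k\phi_l\le-1$ on $[-1,1]$. Put $\eta_k=\sum_l\Lambda_{kl}\phi_l$ and, for $\epsilon>0$,
\begin{equation}
S^{(\epsilon)}(t,s)=S_*(t,s)+2\,{\rm Re}\sum_k\left[\epsilon\,\phi_k(t)\eta_k(s)+\epsilon^2\eta_k(t)\overline{\eta_k(s)}\right].
\end{equation}
This kernel is smooth, real and symmetric. By Eq.~\eqref{eq:modes} and the symmetry of $\Lambda$,
\begin{equation}
S^{(\epsilon)}[h]+\int_0^\infty u^{2\nu}|\widehat h(u)|^2\,du=\sum_k\left(|\ip{\phi_k+\epsilon\overline{\eta_k}}{h}|^2+\epsilon^2|\ip{\eta_k}{h}|^2\right)\ge0\,,
\end{equation}
so it is admissible. Moreover, $S^{(\epsilon)}(t,t)\le-\cstat_d-2\epsilon+O(\epsilon^2)$ uniformly on $I$. Taking $\epsilon$ small and applying Theorem~\ref{thm:dual}, we conclude that
\begin{equation}
c_d>\cstat_d\,.
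\label{eq:strict}
\end{equation}

\subsection{An exactly soluble sampling function}\label{sec:soluble}

To bound $c_d$ from above, let $\theta(t)=2\arctan t$, which maps $I$ onto $(-\pi/2,\pi/2)$, and choose
\begin{equation}
g=(\theta')^{(1-d)/2}\cos^{d/2}\theta\,,\qquad\text{so that}\qquad g(t)^2=2^{1-d}\,\frac{(1-t^2)^d}{1+t^2}\,.
\end{equation}
The functions $\psi_l=\sqrt{\theta'/\pi}\,e^{i(2l+1)\theta}$, $l\in{\mathbb Z}$, form an orthonormal basis of $L^2(I)$, and $\overline{\psi_l}=\psi_{-l-1}$. The projection $P$ onto the span of those with $l\ge0$ therefore belongs to $\PP$. If $h=\sqrt{\theta'}\,f(\theta)$ with $f\in C^1[-\pi/2,\pi/2]$, summation of a geometric series gives
\begin{equation}
2\ip{h}{Ph}=\int|f(\theta)|^2\,d\theta+\frac1\pi\iint\frac{{\rm Im}\,[f(\theta)\overline{f(\vartheta)}]}{\sin(\theta-\vartheta)}\,d\theta\,d\vartheta\,,
\label{eq:Pkernel}
\end{equation}
where all angular integrals run over $(-\pi/2,\pi/2)$.

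We compute $\QQ(g,P)$ using the Laguerre basis
\begin{equation}
e_j(u)=(-1)^j\sqrt{\frac{2^dj!}{\Gamma(j+d)}}\;u^\nu e^{-u}L_j^{(d-1)}(2u)\,,\qquad j=0,1,\ldots,
\end{equation}
for which Eq.~\eqref{eq:vj} becomes
\begin{equation}
v_j=\sqrt{\frac{2^d\Gamma(j+d)}{j!}}\,\frac{(1-it)^j}{(1+it)^{j+d}}\,g=\sqrt{\frac{\Gamma(j+d)}{j!}}\,\sqrt{\theta'}\,\cos^{d/2}\theta\;e^{-i(j+d/2)\theta}\,.
\end{equation}
Eq.~\eqref{eq:Qsum} is valid for this basis too. Indeed, $\ip{g_u}{\psi_l}=O(u^{-d/2-1})$, so Parseval's identity applies to $u^\nu\ip{g_u}{\psi_l}\in L^2(0,\infty)$, and we may then sum over $l\ge0$.

The function $\cos^{d/2}\theta\,e^{id\theta/2}=2^{-d/2}(1+e^{2i\theta})^{d/2}$ is a uniformly convergent series in nonnegative powers of $e^{2i\theta}$. Hence $\ip{v_j}{\psi_l}=0$ whenever $j+2l+1$ is a positive even integer. In other words, $Pv_j=0$ for odd $j$. By monotone convergence and Eq.~\eqref{eq:Pkernel},
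\begin{align}
\QQ(g,P)&=\lim_{\lambda\to1^-}2\sum_j(-\lambda)^j\ip{v_j}{Pv_j}\nonumber\\
&=\lim_{\lambda\to1^-}\left[D_\lambda(0)\int\cos^d\theta\,d\theta+\frac1\pi\iint(\cos\theta\cos\vartheta)^{d/2}\,\frac{{\rm Im}\,D_\lambda(\theta-\vartheta)}{\sin(\theta-\vartheta)}\,d\theta\,d\vartheta\right],
\end{align}
where the binomial series gives $D_\lambda(\delta)=\Gamma(d)(e^{i\delta/2}+\lambda e^{-i\delta/2})^{-d}$.

As $D_1$ is real, the integrand of the double integral tends to zero pointwise. To apply dominated convergence, write $\delta=\theta-\vartheta$. For $|\delta|\le\pi/2$ the integrand is bounded uniformly in $\lambda\in[0,1]$, because $D_\lambda(\delta)$ is jointly smooth there and is real at $\delta=0$. For $|\delta|>\pi/2$ we use $|D_\lambda(\delta)|\le\Gamma(d)\cos^{-d}(\delta/2)$ and $\cos\theta\cos\vartheta\le\cos^2(\delta/2)$. These bound the integrand by $\Gamma(d)/|\sin\delta|$, which is integrable over the two corners of the square in question. Thus $\QQ(g,P)=2^{-d}\Gamma(d)\,{\rm B}(\frac12,\frac{d+1}2)$, where ${\rm B}$ is the beta function, and
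\begin{equation}
c_d\le\bar c_d:=\frac{\Gamma(d)}{2}\,{\rm B}\!\left(\frac12,\frac{d+1}2\right)\left(\int_{-1}^1\frac{(1-t^2)^d}{1+t^2}\,dt\right)^{-1}.
\label{eq:cbar}
\end{equation}

Both $\bar c_d$ and $\cstat_d$ admit simple estimates. The integral in Eq.~\eqref{eq:cbar} exceeds $\int_I(1-t^2)^{d+1}dt={\rm B}(\frac12,d+2)$. The inequalities $\sqrt{\pi/x}<{\rm B}(\frac12,x)<\sqrt{\pi/(x-1/4)}$, valid for $x\ge1$~\cite{Watson59}, then give $\bar c_d<\Gamma(d)\sqrt{(d+2)/(2d+1)}$. For $\cstat_d$ we use
\begin{equation}
p^\nu K_\nu(p)=2^{\nu-1}\int_0^\infty s^{\nu-1}e^{-s-p^2/(4s)}\,ds\,,\qquad\JJ(ip)\le e^{p^2/(4\nu+4)}\,,
\end{equation}
the second of which follows by comparing power series. Performing the integral over $p$ in Eq.~\eqref{eq:cstat}, and then applying Jensen's inequality and the duplication formula, we obtain
\begin{equation}
\cstat_d\ge\frac{2^{2\nu}\Gamma(\nu+1)}{\sqrt\pi}\int_0^\infty\frac{s^{\nu-1/2}e^{-s}\,ds}{\sqrt{1+s/(\nu+1)}}\ge\Gamma(d)\left(1+\frac{\nu+1/2}{\nu+1}\right)^{-1/2}.
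\end{equation}
The results of this section may be collected as follows.

\begin{Thm}\label{thm:alld}
For every $d\ge3$, the constants $c_d=\Copt_d/(2^d\kappa_d)$ and $\cstat_d=\Cstat_d/(2^d\kappa_d)$ obey
\begin{equation}
\Gamma(d)\sqrt{\frac{d+1}{2d+1}}\le\cstat_d<c_d\le\bar c_d<\Gamma(d)\sqrt{\frac{d+2}{2d+1}}\,,
\end{equation}
where $\cstat_d$ and $\bar c_d$ are given by Eqs.~\eqref{eq:cstat} and~\eqref{eq:cbar}. In particular, $\Copt_d\sim2^{d-1/2}\kappa_d\Gamma(d)$ as $d\to\infty$.
\end{Thm}

{\noindent\bf Remark:} The inner bounds are close even in low dimensions. Numerically, $\cstat_3\approx1.594$ and $\bar c_3\approx1.601$, while $\cstat_4\approx4.685$ and $\bar c_4\approx4.701$. For even $d$, the constant of~\cite{FP06} corresponds to replacing $c_d$ by $1/d$ times the lowest clamped eigenvalue of $(i\partial_t)^d$ on $I$. This eigenvalue is asymptotic to $\sqrt2\,d!$~\cite{EF07}, so that constant is asymptotically twice the optimal one.

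\section{Calculations in four dimensions}\label{sec:four}

\subsection{Inertial curves}\label{sec:inertial}

When $d=4$, there is a large family of operators $P$ for which $\QQ(g,P)$ is a local expression. Let $q$ be a smooth real function on $[-1,1]$, and suppose that $y''+qy=0$ has a solution $y$ which is positive on $I$. Introduce a new parameter $x(t)$ with $x'=y^{-2}$, and define $P$ by
\begin{equation}
\ip{h}{Ph}=\frac{1}{2\pi}\int_0^\infty\left|\int_I\frac{h(t)}{y(t)}\,e^{-i\xi x(t)}\,dt\right|^2d\xi\,.
\end{equation}
Plancherel's theorem in the variable $x$ shows that $P\in\PP$.

Put $Z(t,s)=y(t)y(s)[x(t)-x(s)]$. The function $R(t,s)=(t-s)/Z(t,s)$ is smooth, positive and symmetric on $I\times I$. For real $g\in C_0^\infty(I)$, integration over $\xi$ gives
\begin{equation}
\ip{g_u}{Pg_u}=\iint\frac{g(t)g(s)R(t,s)\,e^{-iu(t-s)}}{2\pi i\,(t-s-i0)}\,dt\,ds=\frac1{2\pi}\int_u^\infty\widehat F(v)\,dv\,,
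\label{eq:gPg}
\end{equation}
where
\begin{equation}
F(\sigma)=\int g(t+\sigma/2)\,g(t-\sigma/2)\,R(t+\sigma/2,t-\sigma/2)\,dt
\end{equation}
is smooth, even and compactly supported. Consequently
\begin{equation}
\QQ(g,P)=\frac1{4\pi}\int_0^\infty v^4\widehat F(v)\,dv=\frac14F''''(0)\,.
\end{equation}

As a function of $t$, $Z$ solves the same differential equation as $y$, and it has value $0$ and slope $1$ at $t=s$. Thus $Z(t,s)=t-s-\int_s^t(t-r)q(r)Z(r,s)\,dr$. Iterating twice, with $\sigma=t-s$ and with $q$ evaluated at the midpoint, we find
\begin{align}
Z&=\sigma-\frac q6\sigma^3+\left(\frac{q^2}{120}-\frac{q''}{240}\right)\sigma^5+O(\sigma^7)\,,\nonumber\\
R&=1+\frac q6\sigma^2+\left(\frac{7q^2}{360}+\frac{q''}{240}\right)\sigma^4+O(\sigma^6)\,.
\end{align}
We also have
\begin{equation}
g(t+\sigma/2)g(t-\sigma/2)=g^2+\frac{\sigma^2}4(gg''-g'^2)+\frac{\sigma^4}{192}(gg''''-4g'g'''+3g''^2)+O(\sigma^6)\,.
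\end{equation}
Multiplying these expansions and integrating by parts, we obtain $F(0)=\|g\|^2$ and
\begin{equation}
-F''(0)=\int_I\left(g'^2-\frac q3g^2\right)dt\,,\qquad F''''(0)=\int_I\left(g''^2+\frac{2q}5(3gg''-2g'^2)+\frac{7q^2}{15}g^2\right)dt\,.
\label{eq:Fderivs}
\end{equation}
Eq.~\eqref{eq:QEI} now yields a QEI containing a free function. It reduces to Eq.~\eqref{eq:FE} when $q=0$.

\begin{Prop}\label{prop:qQEI}
Let $d=4$ and $m\ge0$, and let $\gamma:I\to\Nb$ be a timelike geodesic in a Minkowskian region, parametrised by proper time. Suppose that $q\in C^\infty[-1,1]$ is real and that $y''+qy=0$ has a positive solution on $I$. Then
\begin{equation}
\int_I\langle T_{ab}u^au^b\rangle_\omega\,g^2\,dt\ge-\frac1{16\pi^2}\int_I\left(g''^2+\frac{2q}5(3gg''-2g'^2)+\frac{7q^2}{15}g^2\right)dt
\end{equation}
for all Hadamard states $\omega$ and all real $g\in C_0^\infty(I)$.
\end{Prop}

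Since $\tau_0=2$, it follows that $\Copt_4\le F''''(0)/(\pi^2F(0))$. The integrals in Eq.~\eqref{eq:Fderivs} are continuous in the norm of the Sobolev space $W^{2,2}(I)$. If we use them to define $F''(0)$ and $F''''(0)$, this bound therefore extends to any nonzero real polynomial $g$ with $g=g'=0$ at $t=\pm1$.

With $z=1-t^2$, we choose
\begin{equation}
y=z\exp\left(\frac z4+\frac{z^2}{40}\right),\qquad q=\frac{165+85z+9z^2+z^3}{100}\,,\qquad g=z^2(58+14z+5z^2)\,.
\label{eq:trial}
\end{equation}
The equation $y''+qy=0$ is checked using $\partial_t^2=4(1-z)\partial_z^2-2\partial_z$. All the integrands are polynomials, and the calculation in Appendix~\ref{app:numbers} gives
\begin{equation}
\frac{F''''(0)}{F(0)}<18.7389<1.89865\,\pi^2\,,\qquad-\frac{F''(0)}{F(0)}<2.339\,.
\label{eq:ratios}
\end{equation}
The same appendix shows that $\Cstat_4=4\cstat_4/\pi^2=1.898604\ldots$. Together with Eq.~\eqref{eq:strict}, this proves Results~1 and~2 of the Introduction.

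\begin{Thm}\label{thm:four}
Let $\gamma$ be a timelike geodesic segment of proper duration $\tau_0$ in a Minkowskian region of a four-dimensional globally hyperbolic spacetime. Every Hadamard state of the Klein--Gordon field of mass $m\ge0$ obeys
\begin{equation}
\sup_\gamma\langle T_{ab}u^au^b\rangle_\omega\ge-\frac{\Copt_4}{\tau_0^4}\,,
\end{equation}
where the optimal constant satisfies
\begin{equation}
1.89860<\Cstat_4<\Copt_4<1.89865\,.
\end{equation}
\end{Thm}

By the remark after Theorem~\ref{thm:dual}, the optimal constant for the null-contracted stress-energy tensor is $4\Copt_4/3=2.531\ldots$. This replaces the value $4.226\ldots$ in Proposition~III.2 of~\cite{FP06}.

\subsection{Accelerated trajectories}

Finally, let $m=0$ and let $\gamma$ be a segment of a stationary worldline in a Minkowskian region, that is, of an orbit of a timelike Killing field of Minkowski space. We use the following facts from~\cite{FTh23,FL26}. With respect to any tetrad along $\gamma$ which rotates uniformly relative to the Frenet--Serret tetrad, the point-split vacuum energy density has the form $T(t-s)$. The transform $\widehat T$ is nonnegative and polynomially bounded, and it decays rapidly at $-\infty$. The even part of
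\begin{equation}
Q(v)=\frac1{2\pi^2}\int_{-\infty}^v\widehat T(u)\,du\qquad\text{is}\qquad\frac{v^4+2Av^2+B}{32\pi^3}\,,
\label{eq:AB}
\end{equation}
for explicit constants $A\ge0$ and $B$. For constant linear acceleration $\alpha$ and the Frenet--Serret tetrad, $A=\alpha^2$ and $B=11\alpha^4/30$.

The point-split renormalised energy density obeys Eq.~\eqref{eq:adm}, with the measure $u^{2\nu}du$ replaced by $\widehat T(u)\,du/(2\pi)$ on the whole line. For $g\in C_0^\infty(I)$, the proof of Eq.~\eqref{eq:QEI} with $a=1$ applies unchanged. Using Eq.~\eqref{eq:gPg} and the evenness of $\widehat F$, we obtain
\begin{align}
\int_I\langle T_{ab}u^au^b\rangle_\omega\,g^2\,dt&\ge-\frac1\pi\int_{-\infty}^\infty\widehat T(u)\ip{g_u}{Pg_u}\,du=-\int_{-\infty}^\infty\widehat F(v)Q(v)\,dv\nonumber\\
&=-\frac{F''''(0)-2AF''(0)+BF(0)}{16\pi^2}\,.
\end{align}
We bound the left-hand side by $\|g\|^2$ times the supremum of the energy density, and pass by continuity to the choice~\eqref{eq:trial}. Since $2.339/(2\pi^2)<0.1185$, restoring $\tau_0$ gives the following statement, which includes Result~3.

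\begin{Prop}\label{prop:acc}
Let $\gamma$ be a segment of a stationary worldline, of proper duration $\tau_0$, in a four-dimensional Minkowskian region, and let $A$ and $B$ be as in Eq.~\eqref{eq:AB}. Every Hadamard state of the massless field obeys
\begin{equation}
\sup_\gamma\langle T_{ab}u^au^b\rangle_\omega\ge-\frac{1.89865}{\tau_0^4}-\frac{0.1185\,A}{\tau_0^2}-\frac{B}{16\pi^2}\,.
\end{equation}
\end{Prop}

The corresponding bound in~\cite{FL26} is obtained by taking $q=0$ and optimising over $g$. Minimising its terms separately shows that its magnitude is at least $3.169/\tau_0^4+A/(8\tau_0^2)+B/(16\pi^2)$. So Prop.~\ref{prop:acc} is stronger for every worldline and every duration. It also improves on Proposition~III.3 of~\cite{FP06}, which has $11\alpha^4/20$ in place of $B$.

\section{Summary}

We have shown that the QEIs obtained from splittings $1=P+\overline P$ determine exactly how negative the energy density of the massless scalar field can remain along an inertial segment, and that the resulting bound holds for all masses. In four dimensions this fixes the optimal constant in the Fewster--Pfenning bound as $1.8986\ldots$. In every dimension $d\ge3$ the optimal constant lies close to, but strictly above, the stationary constant, which is known exactly.

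Several questions remain open. We have no closed formula for $\Copt_d$, and the argument of Sec.~\ref{sec:nonstationary} gives no explicit lower bound on $\Copt_d-\Cstat_d$. We have not shown that the optimal constant is attained by a Hadamard state. Finally, our constants are optimal among those which are independent of the mass. We have not determined the best bound at a fixed value of $m\tau_0>0$, or of $\alpha\tau_0>0$.

\appendix

\section{Static spacetimes approaching the stationary bound}\label{app:static}

At the centre of a ball, only the angular momenta $\ell=0$ and $\ell=1$ contribute to the energy density. We construct spacetimes whose exterior imposes, in a limit, a Neumann condition on the first and a Dirichlet condition on the second.

Let $\Sigma$ be a $(d-1)$-sphere with a smooth, rotationally symmetric metric ${\sf h}$ which is flat on a neighbourhood of the closed unit ball $B$ about one pole. Let $\zeta$ be a smooth, rotationally symmetric function which vanishes on $B$ and is positive elsewhere. For $n=1,2,\ldots$, give $\RR\times\Sigma$ the metric $V^2dt^2-{\sf h}$ with $V=1+n\zeta$, and take the mass to be $m=1/n$. This spacetime is static and globally hyperbolic, and its ground state is Hadamard~\cite{SV00}.

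By the spectral theorem, the equal-time two-point function of the ground state is $\pi^{-1}\int_0^\infty G_\xi\,d\xi$, where $G_\xi$ is the Green function on $\Sigma$ of the quadratic form
\begin{equation}
\int\left[V|\nabla\psi|^2+\left(m^2V+\frac{\xi^2}V\right)|\psi|^2\right]d{\rm vol}_{\sf h}\,.
\label{eq:form}
\end{equation}
In the sector of angular momentum $\ell$, the exterior of $B$ acts through a Robin condition $\partial_r\psi+\beta_\ell\psi=0$ at $r=1$. Here $\beta_\ell\ge0$ is the minimum of the integral~\eqref{eq:form} over $\Sigma\setminus B$, among functions equal to a given normalised spherical harmonic of degree $\ell$ on $\partial B$.

Fix $\xi$ and let $n\to\infty$. A constant trial function shows that $\beta_0\to0$, by dominated convergence. On the other hand, $\beta_1\to\infty$. Otherwise a subsequence of the minimisers would be bounded in $W^{1,2}(\Sigma\setminus B)$, and a weak limit would obey $\int\zeta|\nabla\psi|^2\,d{\rm vol}_{\sf h}=0$. This limit would be constant, although its boundary values are not.

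Put $p=\sqrt{\xi^2+m^2}$ and $\mu=\nu-1+\ell$. Inside $B$, the difference between $G_\xi$ and its Minkowski counterpart has the $\ell$th component
\begin{equation}
-R_\ell\,(rr')^{1-\nu}I_\mu(pr)I_\mu(pr')\,\Pi_\ell\,,\qquad R_\ell=\frac{(\beta_\ell+\ell)K_\mu(p)-pK_{\mu+1}(p)}{(\beta_\ell+\ell)I_\mu(p)+pI_{\mu+1}(p)}\,,
\end{equation}
where $\Pi_\ell$ is the kernel of the projection onto harmonics of degree $\ell$. In particular, $\Pi_0=1/A_{d-2}$ and $\Pi_1=(d-1)\,\xb\cdot\xb'/(A_{d-2}rr')$. By stationarity and the field equation, $\partial_t\partial_s$ acts on $w_\omega-w_0$ as $-\nabla^2+m^2$, and hence on these components as $-\xi^2$. Expanding the Bessel functions at $r=r'=0$, we find that the energy density at the centre is
\begin{equation}
\rho_n=-\frac{\kappa_d}\pi\int_0^\infty p^{2\nu-2}\left[p^2R_1+(m^2-\xi^2)R_0\right]d\xi\,.
\end{equation}
Whatever the values of $\beta_0,\beta_1\ge0$, we have
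\begin{equation}
|R_0|\le\frac{K_{\nu-1}}{I_{\nu-1}}+\frac{K_\nu}{I_\nu}\,,\qquad|R_1|\le\frac{K_\nu+pK_{\nu+1}}{I_\nu}\,.
\end{equation}
So $p^{2\nu}|R_\ell|$ is bounded by a fixed multiple of $e^{-p}$ for $\ell=0,1$. This justifies both the differentiation under the integral sign and the use of dominated convergence as $n\to\infty$. In that limit $R_1$ and $-R_0$ tend to $K_\nu(\xi)/I_\nu(\xi)$, and therefore $\rho_n\to-\kappa_d\cstat_d$, as required.

\section{Evaluation of the four-dimensional constants}\label{app:numbers}

For the functions in Eq.~\eqref{eq:trial}, with primes denoting derivatives in $t$,
\begin{align}
g''&=464-360z-180z^2-280z^3\,,\nonumber\\
3gg''-2g'^2&=-z^2\left(26912+13456z+12760z^2+23888z^3+4220z^4+1000z^5\right),\nonumber\\
100\,qg&=z^2\left(9570+7240z+2537z^2+609z^3+59z^4+5z^5\right).
\end{align}
The required integrals are rational numbers, found from $\int_0^1z^n\,dt=\prod_{k=1}^n2k/(2k+1)$. Rounded to three decimal places, they are
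\begin{align}
\int_0^1g^2\,dt&=2283.533\,,&\int_0^1g''^2\,dt&=72125.592\,,\nonumber\\
\int_0^1g'^2\,dt&=7254.214\,,&\int_0^1q\,(3gg''-2g'^2)\,dt&=-90197.602\,,\nonumber\\
\int_0^1qg^2\,dt&=5739.495\,,&\int_0^1q^2g^2\,dt&=14452.134\,.
\end{align}
Hence $\frac12F(0)>2283.5325$, $\frac12F''''(0)<42790.882$ and $-\frac12F''(0)<5341.06$, which imply Eq.~\eqref{eq:ratios}.

For the stationary constant, the elementary forms of $K_{3/2}$ and $I_{3/2}$ give $\cstat_4=\int_0^\infty f(p)\,dp$, where
\begin{equation}
f(p)=\frac{2p^3(p+1)}{(p-1)e^{2p}+p+1}\,.
\end{equation}
This function is meromorphic and obeys $f(p)-f(-p)=2p^3$. Its only poles are at $\pm ij_k$, where $\tan j_k=j_k$, and their residues are $\pm ij_k(1+j_k^2)$. Apply the classical Abel--Plana formula, with the contour indented to the right of these poles. Since $\int_0^\infty2v^3(e^{2\pi v}-1)^{-1}dv=1/120$, the result is
\begin{equation}
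\cstat_4=\frac{f(0)}2+\sum_{n=1}^\infty f(n)-\frac1{120}+2\pi\sum_{k=1}^\infty\frac{j_k(1+j_k^2)}{e^{2\pi j_k}-1}\,.
\end{equation}
As $j_1>4.49$ and $j_k>k\pi$, the last term lies between $0$ and $10^{-9}$. We have $f(0)=3$ and $f(1)=2$, and the next ten values, rounded to eight decimal places, are
\begin{equation}
\begin{array}{c|ccccc}
n&2&3&4&5&6\\
f(n)&0.83336010&0.26638463&0.07152537&0.01702381&0.00371599\\ \hline
n&7&8&9&10&11\\
f(n)&0.00076057&0.00014816&0.00002776&0.00000504&0.00000089
\end{array}
\end{equation}
The remaining terms are positive and sum to less than $2\times10^{-7}$, because $f(12)<1.6\times10^{-7}$ and $f(n+1)<f(n)/5$ for $n\ge12$. Therefore $4.6846189<\cstat_4<4.6846193$, and $\Cstat_4=4\cstat_4/\pi^2=1.898604\ldots$.

\end{document}
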